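\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\st}{\le_{\mathrm{st}}}
\renewcommand{\d}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Moments and tails of multi-server queues, uniformly in the load and the number of servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which moments of the GI/GI/$n$ queue length obey the $1/(1-\rho)$ scaling uniformly in the load $\rho$ and the number $n$ of servers, a question raised by Li and Goldberg. Suppose that service times have a finite moment of order $r\ge2$ and interarrival times have finite variance. We obtain explicit uniform bounds for all moments up to order $r-1$, whereas the known tail bound reaches only orders below $r/2$. If the spare capacity $n(1-\rho)$ exceeds $k-1$ by a fixed margin, then the range extends to $k(r-1)$, and this is sharp. Finite variances alone give a bound on the probability of delay that is exponentially small in $n(1-\rho)^2$. These results follow from one inequality that needs only finite means. It is built from e-variables for a single arrival and for a single server.
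\end{abstract}

\section{Introduction}

How long a queue can become is one of the oldest questions in applied probability. With one server and load $\rho<1$, the answer is well understood. The mean queue length is of order at most $1/(1-\rho)$ by the bound of \citet{K62}, and its moment of order $p$ is finite exactly when the service time has a moment of order $p+1$; see \citet{KW56}. With several servers, fewer moments are needed, because one long job does not stop the other servers; see \citet{SV06} and \citet{FK12}. These multi-server results concern a fixed system. Different tools are needed when the number of servers grows while the load approaches one.

Let $Q$ be the steady-state number of waiting jobs in a first-come-first-served queue with $n$ servers. We ask for which $p$ we have
\begin{equation}\label{eq:intro}
\E\big[\big((1-\rho)Q\big)^p\big]\le C,
\end{equation}
where $C$ may depend on $p$ and on normalized moments of the inputs, but not on $n$ or $\rho$. Problem \eqref{eq:intro} has two versions:
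\begin{enumerate}
\item[(A)] the bound should hold for all $n$ and $\rho$;
\item[(B)] the bound should hold whenever the spare capacity $n(1-\rho)$ is at least a given number.
\end{enumerate}
\citet[Section 2.2]{LG25} pose as an open question the precise relation between the moments of the inputs, the moments and tail of $Q$, and the scaling in $1/(1-\rho)$. We answer it for (A), and for (B) when the given number is not an integer.

Our approach resembles the scheme that \citet{FJW23} use to test a mean and a variance. They first turn a moment constraint on one observation into an e-variable, that is, a non-negative variable with mean at most one, and then merge the e-variables. A similar pattern appears twice here. Each interarrival time yields an e-variable, and these are multiplied into an e-process. Each server yields an e-variable conditionally on its residual service time. The latter are strongly dependent, so they are merged by averaging. The average shows how many long jobs the system can absorb.

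Section \ref{sec:setting} describes the model, and Section \ref{sec:one} treats one arrival and one server. Section \ref{sec:main} contains the main results. If service times have a finite moment of order $r\ge2$, then the answer to (A) is $p\le r-1$. For a spare capacity between $k-1$ and $k$, the answer to (B) is $p\le k(r-1)$. Thus the moment range known for a fixed system holds with the heavy-traffic scaling and with uniform constants.

The work nearest to ours is \citet{LG25}, where the first bounds with this uniformity were obtained. For $r>2$, they show that $\p((1-\rho)Q\ge x)$ is at most a constant times $x^{-r/2}$, and that the probability of delay is at most a constant times $(n(1-\rho)^2)^{-r/2}$. For light-tailed service times they obtain stretched exponential tails. We improve each of these rates. \citet{H25} bounds the mean of $Q$ with a small constant when the service time has bounded mean residual life, and hence an exponential moment. Both papers, and ours, start from the comparison of \citet{GG13} with a system whose servers never idle. Our Lemma \ref{lem:server} perturbs one server of that system, as does the leave-one-out method of \citet{H25}. We restart the server instead of removing it, and this gives an inequality for every increasing function of the queue length. The idea of counting simultaneous long jobs comes from \citet{SV06} and \citet{FK12}.

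Section \ref{sec:disc} discusses what remains unresolved. The proofs are collected in Section \ref{sec:proofs}.

\section{General setting}\label{sec:setting}

\subsection{The queue}

There are $n$ identical servers, and jobs are served in order of arrival. Service times are iid copies of $V>0$, and time is scaled so that $\E[V]=1$. Independently, jobs arrive according to a stationary renewal process $A$ with interarrival times distributed as $X/\lambda$, where $X>0$ and $\E[X]=1$. We write
$$
\rho=\lambda/n<1,\qquad \beta=n-\lambda=n(1-\rho),\qquad v=\max\{\E[V^2],\E[X^2]\}\in[1,\infty].
$$
We call $\beta$ the \emph{spare capacity}.

If the system starts empty, then the number of jobs present at time $t$ is stochastically increasing in $t$. Let $L$ have the limiting distribution, and let $Q=(L-n)_+$. This is the usual steady state whenever the latter exists independently of the initial condition. The \emph{probability of delay} is $\p(L\ge n)$. We use $\st$ for the usual stochastic order, $a\wedge b$ for $\min\{a,b\}$, and $\|Y\|_p$ for $\E[|Y|^p]^{1/p}$.

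\subsection{Residual times, scales and e-variables}

Let $R$ have density $y\mapsto\p(V>y)$ on $(0,\infty)$, and let $R^a$ have density $y\mapsto\p(X>y)$. Then $\E[R^{s}]=\E[V^{s+1}]/(s+1)$ for $s>0$. Denote by $R^{[k]}$ the minimum of $k$ independent copies of $R$.

For $\eta\in(0,1)$, we call $\ell>0$ an \emph{$\eta$-scale} if
$$
\E[R\wedge\ell]\le\eta\ell\quad\mbox{and}\quad \E[R^a\wedge\ell]\le\eta\ell .
$$
The ratio $\E[R\wedge\ell]/\ell$ decreases to $0$ as $\ell$ grows, and the same holds for $R^a$. Hence $\eta$-scales always exist, and any number larger than an $\eta$-scale is again one. If $v<\infty$, then $v/(2\eta)$ is an $\eta$-scale.

For iid copies $V_1,V_2,\dots$ of $V$, define the renewal function
$$
U(y)=\E[\tau_y],\qquad \tau_y=\min\{i\ge1:V_1+\dots+V_i>y\}.
$$
We use the inequality of \citet{L70} in the following form: the renewal function of non-negative steps with mean $m>0$ and second moment $m_2$ is at most $y/m+m_2/m^2$ at every $y\ge0$.

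A non-negative random variable with mean at most $1$ is an \emph{e-variable}. The running product of independent e-variables is an \emph{e-process}. By the inequality of \citet{V39}, it ever reaches a level $c>0$ with probability at most $1/c$.

\section{One arrival and one server}\label{sec:one}

\subsection{Setting}

Let $N_1,\dots,N_n$ be stationary renewal processes with steps distributed as $V$. The first point $R_j$ of $N_j$ is distributed as $R$. Let $\Pi$ be a Poisson process with rate $\lambda'\in(\lambda,n)$, and put $\rho'=\lambda'/n$. These processes and $A$ are taken to be independent. Define
$$
D=\sup_{t\ge0}\big(A(t)-\Pi(t)\big)-1,\qquad
S=1+\sup_{t\ge0}\Big(\Pi(t)-\sum_{j=1}^nN_j(t)\Big).
$$
Both are finite by the law of large numbers. The next lemma follows from the comparison of \citet{GG13}; we include a short proof.

\begin{lemma}\label{lem:dom}
$Q\st D+S$.
\end{lemma}

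\subsection{Two technical lemmas}

The first lemma deals with $D$. Let $\nu_i$ be the number of points of $\Pi$ between the $i$-th and the $(i+1)$-th point of $A$.

\begin{lemma}\label{lem:arr}
Let $\eta\in(0,1)$ and $\ell>0$ satisfy $\E[R^a\wedge\ell]\le\eta\ell$. Take $\lambda'=\lambda/(1-\eta)$ and $u=(1-\eta)/\ell$. Then $u<1$, the variables $(1-u)^{\nu_i-1}$, $i\ge1$, are independent e-variables, and $\p(D\ge t)\le e^{-ut}$ for all $t>0$.
\end{lemma}

The second lemma deals with $S$. Let $N^0$ be a renewal process with steps distributed as $V$ that starts afresh at time $0$, with no point counted at $0$. It is independent of $\Pi,N_2,\dots,N_n$. Define
$$
S^0=\sup_{t\ge0}\Big(\Pi(t)-N^0(t)-\sum_{j=2}^nN_j(t)\Big).
$$

\begin{lemma}\label{lem:server}
\begin{enumerate}
\item[(i)] For each integer $q\ge1$, we have $\p(S^0=q)=\rho'\,\p(S=q)$.
\item[(ii)] Fix $y>0$, and give $S$ its conditional law given $R_1=y$. Then $S$ can be coupled with $S^0$ and $\tau_y$ so that $\tau_y$ is independent of $S$ and $S^0\ge(S-\tau_y)_+$.
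\end{enumerate}
\end{lemma}

By (ii), for any increasing $g\ge0$ with $0<\E[g(S^0)]<\infty$, the ratio $g((S-\tau_{R_1})_+)/\E[g(S^0)]$ is an e-variable conditionally on $R_1$. By (i), its denominator equals $\rho'\E[g(S)]$ if $g(0)=0$. The gap between $\rho'$ and $1$ is the source of the factor $1/(1-\rho)$ below.

\section{Moments and tails of the queue length}\label{sec:main}

\subsection{Main results}

We begin with an inequality that requires nothing beyond finite means. Its free parameter $k$ is the number of long jobs that must occur together in order to contribute to the second term.

\begin{theorem}\label{th:1}
Let $k$ be a positive integer with $\delta:=\beta-k+1>0$, and let $\ell$ be a $\delta/(18n)$-scale. For all $p\ge1$ and $x\in(0,\infty]$,
$$
\|Q\wedge x\|_p\le 7p\ell+\left(\frac2\delta\binom nk\,\E\Big[\big(5pR^{[k]}\wedge x\big)^p;\ R^{[k]}>\ell\Big]\right)^{1/p}.
$$
\end{theorem}

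The choice $k=1$ is always available. With $\ell=9v/(1-\rho)$ and $x=\infty$, it gives
\begin{equation}\label{eq:k1}
\|Q\|_p\le \frac{63\,p\,v}{1-\rho}+5p\left(\frac{\E[V^{p+1}]}{1-\rho}\right)^{1/p}.
\end{equation}
For $p>1$, the moment of order $p+1$ thus enters only through a term of lower order than $1/(1-\rho)$.

We next answer questions (A) and (B).

\begin{theorem}\label{th:2}
Let $r\ge2$, and let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] Suppose that $\beta>k-1$, and put $\delta_*=\min\{\beta-k+1,\beta/2\}$. For $1\le p\le k(r-1)$,
$$
\|Q\|_p\le 12p\max\left\{\frac{9vn}{\delta_*},\ \left(\frac{18n\,\E[V^r]}{r\delta_*}\right)^{1/(r-1)}\right\}.
$$
\item[(ii)] If $p>k(r-1)$, then for every $\beta\in(k-1,k)$ there is an M/GI/$k$ queue with spare capacity $\beta$, $\E[V^r]<\infty$ and $\E[Q^p]=\infty$.
\end{enumerate}
\end{theorem}

For $k=1$, we have $n/\delta_*=2/(1-\rho)$. For general $k$, if $\beta\ge k-1+\gamma$ with $\gamma\in(0,1)$, then
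$$
\frac n{\delta_*}\le\frac{\max\{2,k/\gamma\}}{1-\rho}.
$$
Consequently, \eqref{eq:intro} holds for all such queues, with $C$ depending only on $p,r,k,\gamma,v$ and $\E[V^r]$, if and only if $p\le k(r-1)$. Part (ii) is in line with the criteria of \citet{SV06} and \citet{FK12}, and we give a direct proof.

Finally, we compare with a single server. For Poisson arrivals, this shows that the case $k=1$ of Theorem \ref{th:1} captures the worst case over $n$ for each individual service distribution, up to a factor of order $p$.

\begin{theorem}\label{th:3}
Suppose that arrivals are Poisson and $\rho\ge1/2$. Let $Q_1$ be the queue length of the M/GI/1 queue with the same service distribution and the same load. For all $n$, $p\ge1$ and $x\in[1,\infty]$,
$$
\|Q\wedge x\|_p\le 10^4\,p\,\|Q_1\wedge x\|_p .
$$
\end{theorem}

\subsection{Exponential bounds}

Since $k$ may grow with $\beta$, Theorem \ref{th:2} has exponential consequences even when only variances are finite.

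\begin{proposition}\label{prop:var}
Suppose that $v<\infty$, and let $k=\lceil\beta/2\rceil$. Then
$$
\p\big((1-\rho)Q\ge600\,v\,t\big)\le
\begin{cases}e^{-t}&\mbox{if }1\le t\le k,\\ (k/(et))^{k}&\mbox{if }t>k.\end{cases}
$$
Moreover, the probability of delay satisfies
$$
\p(L\ge n)\le\exp\left(1-\frac{n(1-\rho)^2}{4800\,v}\right).
$$
\end{proposition}

Some polynomial regime is unavoidable here, by Theorem \ref{th:2}(ii). It disappears if $V$ has an exponential moment, in which case $\E[e^{R/b}]\le2$ for some $b>0$.

\begin{proposition}\label{prop:exp}
If $\E[e^{R/b}]\le2$ and $\E[X^2]<\infty$, then for all $t>0$,
$$
\p\big((1-\rho)Q\ge(10b+2\E[X^2])\,t\big)\le4e^{-t}.
$$
\end{proposition}

Table \ref{tab:1} sets these rates beside the earlier ones.

\begin{table}[t]
\centering
\caption{Decay of $\p((1-\rho)Q\ge x)$ in the first four rows, and of $\p(L\ge n)$ in the last. Throughout, $\E[X^2]<\infty$ and $r>2$.}
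\label{tab:1}
\begin{tabular}{lll}
\toprule
Assumption & \citet{LG25} & This paper\\
\midrule
$\E[V^r]<\infty$ & $x^{-r/2}$ & $x^{-(r-1)}$\\
$\E[V^r]<\infty$, $\beta\ge k-1+\gamma$ & $x^{-r/2}$ & $x^{-k(r-1)}$\\
$\E[V^2]<\infty$ & not covered & $e^{-cx}$ for $x\le\beta$\\
Exponential moment & $\exp(-cx^{\alpha})$, $\alpha<1$ & $e^{-cx}$\\
\midrule
$\E[V^r]<\infty$ & $(n(1-\rho)^2)^{-r/2}$ & $e^{-cn(1-\rho)^2}$, also for $r=2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
\citet{LG25} also ask whether the divergence of their constants as $r\downarrow2$ is intrinsic. It is not, since Theorem \ref{th:2} holds at $r=2$. Below $r=2$, the scale changes. If $\E[V^r]$ and $\E[X^r]$ are finite for some $r\in(1,2)$, then $R\wedge\ell\le\ell^{2-r}R^{r-1}$, and likewise for $R^a$. This gives a $(1-\rho)/18$-scale $\ell$ of order $(1-\rho)^{-1/(r-1)}$. Theorem \ref{th:1} with $k=p=1$ then bounds $\p(Q\ge x)$ by a constant times $(\ell/x)^{r-1}$, uniformly in $n$.
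\end{remark}

\section{Discussion}\label{sec:disc}

The results separate the roles of the inputs. The interarrival distribution affects only the scale $\ell$, so none of its moments beyond the second is needed. The tail of the service distribution enters through the minimum of $k$ residual times, where $k$ can be as large as $\lceil\beta\rceil$.

Two matters are not settled here. First, the numerical constants are not optimal, and we make no claim about the best constant in a Kingman-type bound. Second, when $\beta$ is an integer, Theorem \ref{th:2} gives the moments up to order $\beta(r-1)$, but its converse does not cover this boundary case.

\section{Proofs of all results}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Consider an auxiliary system with the same real jobs. Initially, its queue is empty and its servers are busy, with independent residual times distributed as $R$. A server that completes a job and finds none waiting receives an extra job with a fresh service time.

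Every service time is independent of $A$ and of what happened before that service starts. Hence the completion times of the servers form independent stationary renewal processes $N_1,\dots,N_n$, independent of $A$. The auxiliary queue length at time $t$ is
$$
\sup_{0\le s\le t}\Big(A(s,t]-\sum_{j}N_j(s,t]\Big).
$$

Consider the ordered vector of times at which the servers finish the work assigned before the $i$-th real job. Adding that job transforms the vector by a coordinatewise increasing map, and extra jobs can only increase the vector. By induction, each real job starts at least as late in the auxiliary system as in the original one. So the original queue length is at most the auxiliary one.

Stationary renewal processes are reversible. Reversing time and letting $t\to\infty$ gives $Q\st\sup_{t\ge0}(A(t)-\sum_jN_j(t))$. Adding and subtracting $\Pi(t)$ bounds this supremum by $D+S$.
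\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arr}]
If $\ell>1$, then $u<1$. If $\ell\le1$, then $\E[R^a\wedge\ell]\ge\ell-\ell^2/2$, because the density of $R^a$ is at most $1$. In that case $\ell\ge2(1-\eta)$, and so $u\le1/2$.

The variables $\nu_i$ are iid. Since $\lambda'u/\lambda=1/\ell$ and $1-e^{-z}\le z\wedge1$,
$$
\E[(1-u)^{\nu_1}]=\E[e^{-X/\ell}]=1-\frac1\ell\,\E[e^{-R^a/\ell}]\le1-\frac{1-\eta}{\ell}=1-u.
$$
Thus each $(1-u)^{\nu_i-1}$ is an e-variable. The process $A-\Pi$ increases only at the points of $A$, so $D\le\sup_{j\ge0}\sum_{i=1}^j(1-\nu_i)$. If $D\ge t$, then the e-process $\prod_{i\le j}(1-u)^{\nu_i-1}$ reaches $(1-u)^{-t}\ge e^{ut}$. Ville's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:server}]
(i) Extend $\Pi,N_1,\dots,N_n$ to stationary processes on the whole line. Almost surely, no two of them have a common point. The process
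$$
J(t)=\sup_{s\le t}\Big(\Pi(s,t]-\sum_jN_j(s,t]\Big)
$$
is stationary and finite, and $J(t)$ has the law of $S-1$. It increases by one at each point of $\Pi$. It decreases by one at each point of any $N_j$, unless it is zero.

A point of $\Pi$ sees the stationary past, so jumps from $q-1$ to $q$ occur at rate $\lambda'\p(S=q)$. Each $N_j$ has rate $1$. Under the Palm distribution at a point of $N_j$, the past of $N_j$, read backwards, is distributed as $N^0$, while the other processes remain independent and stationary. The value of $J$ just before such a point therefore has the law of $S^0$. Hence jumps from $q$ to $q-1$ occur at rate $n\p(S^0=q)$. On any time interval, the numbers of these two types of jumps differ by at most one, so the two rates are equal.

(ii) Given $R_1=y$, we have $N_1(t)=0$ for $t<y$, and $N_1(t)=1+N'(t-y)$ for $t\ge y$, where $N'$ is distributed as $N^0$. Take fresh iid steps $V_1,V_2,\dots$, and put $\tau=\tau_y$ and $\sigma=V_1+\dots+V_\tau>y$. Construct $N^0$ from the steps $V_1,\dots,V_\tau$, followed by the steps of $N'$. Since $\tau$ is a stopping time, $N^0$ has the required law. It is independent of $\Pi,N_2,\dots,N_n$, and $\tau$ is independent of $S$.

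For $t<\sigma$, we have $N^0(t)\le\tau-1$. For $t\ge\sigma$,
$$
N^0(t)=\tau+N'(t-\sigma)\le\tau+N'(t-y)=\tau-1+N_1(t).
$$
Thus $N^0\le N_1+\tau-1$ at all times, which gives $S^0\ge S-\tau$. Also $S^0\ge0$, by taking $t=0$ in its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By monotone convergence, we may assume $x<\infty$. Put $\eta=\delta/(18n)<1/18$ and $\lambda'=\lambda/(1-\eta)$. Then $\lambda'-\lambda\le(18/17)n\eta=\delta/17$, so
\begin{equation}\label{eq:gap}
n-\lambda'\ge k-1+16\delta/17 .
\end{equation}
Write $Z=S\wedge x>0$ and $Z^0=S^0\wedge x$. Let $H$ be the expectation in the statement of the theorem.

\emph{Step 1: the renewal function.} The step $V\wedge\ell$ has mean $\p(R\le\ell)\ge1-\eta$ and second moment $2\E[R;R\le\ell]\le2\eta\ell$. Truncating the steps can only increase the renewal function. Lorden's inequality and $(18/17)^2\le9/8$ give
\begin{equation}\label{eq:U1}
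U(y)\le\tfrac98(y+2\eta\ell)\le\tfrac54\max\{y,\ell\}.
\end{equation}
For $w\ge\ell$, we have $\E[R\wedge w]\le\eta w$, and hence
\begin{equation}\label{eq:U2}
\E[U(R);R\le w]\le\tfrac{27}8\eta w .
\end{equation}

\emph{Step 2: averaging over the servers.} In the coupling of Lemma \ref{lem:server}(ii), we have $Z^0\ge(Z-\tau_y)_+$. By Bernoulli's inequality,
$$
(Z^0)^p\ge Z^p-Z^p\min\{1,p\tau_y/Z\}.
$$
We take expectations, using the independence of $\tau_y$ and $Z$ and the concavity of the minimum, and then integrate over $y$. Lemma \ref{lem:server}(i) gives $\E[(Z^0)^p]=\rho'\E[Z^p]$, so
$$
(1-\rho')\E[Z^p]\le\E\big[Z^p\min\{1,pU(R_1)/Z\}\big].
$$
The same inequality holds for every server. Summing yields
\begin{equation}\label{eq:basic}
(n-\lambda')\E[Z^p]\le\sum_{j=1}^n\E\big[\min\{Z^p,\,pZ^{p-1}U(R_j)\}\big].
\end{equation}
Each index $j$ falls into one of the following three cases:
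\begin{enumerate}
\item[(a)] $R_j>\ell$ and $Z<5pR_j$;
\item[(b)] $R_j\le\ell$ and $Z<5p\ell$;
\item[(c)] $Z\ge5p\max\{R_j,\ell\}$.
\end{enumerate}
We bound their contributions to the right side of \eqref{eq:basic}.

\emph{Step 3: cases (a) and (b).} Let $B$ be the number of indices in case (a). We have $B\le k-1+\binom Bk$. If all indices of a set $I$ of size $k$ are in case (a), then
$$
\min_{j\in I}R_j>\ell\quad\mbox{and}\quad Z\le\Big(5p\min_{j\in I}R_j\Big)\wedge x.
$$
Therefore case (a) contributes at most
$$
\E[Z^pB]\le(k-1)\E[Z^p]+\binom nkH .
$$
By \eqref{eq:U2} with $w=\ell$, case (b) contributes at most
$$
np(5p\ell)^{p-1}\cdot\tfrac{27}8\eta\ell=\tfrac3{80}\,\delta\,(5p\ell)^p.
$$

\emph{Step 4: case (c).} Fix $y$, and put $h_y=5p\max\{y,\ell\}$. By \eqref{eq:U1}, $h_y\ge4pU(y)$. In the coupling of Lemma \ref{lem:server}(ii), the event $\{\tau_y\le2U(y)\}$ is independent of $Z$, and it has probability at least $1/2$ by Markov's inequality. If this event occurs and $Z\ge h_y$, then $Z^0\ge(1-1/(2p))Z$. It follows that $Z^0\ge h_y/2$ and
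$$
Z^{p-1}\le\Big(1+\frac1{2p-1}\Big)^{p-1}(Z^0)^{p-1}\le\sqrt e\,(Z^0)^{p-1}.
$$
Lemma \ref{lem:server}(i) shows that $Z^0$ is stochastically smaller than the unconditioned $Z$. Since $p\ge1$, we obtain
\begin{align*}
\E[Z^{p-1};Z\ge h_y\mid R_1=y]&\le2\sqrt e\,\E[(Z^0)^{p-1};Z^0\ge h_y/2]\\
&\le2\sqrt e\,\E[Z^{p-1};Z\ge h_y/2].
\end{align*}
Multiply by $npU(y)$ and integrate over $y$. With $R$ independent of $Z$, case (c) contributes at most
$$
2\sqrt e\,np\;\E\Big[Z^{p-1}U(R);\ \max\{R,\ell\}\le\frac{2Z}{5p}\Big].
$$
Condition on $Z$ and apply \eqref{eq:U2} with $w=2Z/(5p)$. The last expression is at most
$$
\tfrac{27}{10}\sqrt e\,n\eta\,\E[Z^p]\le\tfrac92\,n\eta\,\E[Z^p]=\tfrac\delta4\,\E[Z^p].
$$

\emph{Step 5: conclusion.} Insert the three bounds and \eqref{eq:gap} into \eqref{eq:basic}. Since $Z$ is bounded and $16/17-1/4>1/2$,
$$
\frac\delta2\,\E[Z^p]\le\frac{3}{80}\,\delta\,(5p\ell)^p+\binom nkH .
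$$
Hence $\|Z\|_p\le5p\ell+\big(\frac2\delta\binom nkH\big)^{1/p}$. Lemma \ref{lem:arr} gives
$$
\|D_+\|_p\le\Gamma(p+1)^{1/p}\,\frac{\ell}{1-\eta}\le2p\ell.
$$
By Lemma \ref{lem:dom}, $Q\wedge x\st D_++Z$, and Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(i) Let $\ell$ be the maximum in the statement, which we may assume to be finite. Put
$$
s=r-1,\qquad m=\max\{k,\lceil\beta/2\rceil\},\qquad \delta=\beta-m+1.
$$
Then $\delta_*\le\delta\le m+1\le2m$. By the choice of $\ell$, it is a $\delta/(18n)$-scale, and $n\E[R^s]/\ell^s\le\delta/18$.

The minimum of $m$ positive numbers is at most their geometric mean, so $\E[(R^{[m]})^{ms}]\le\E[R^s]^m$. Since $p\le ms$,
$$
\E\big[(R^{[m]})^p;R^{[m]}>\ell\big]\le\ell^{p-ms}\,\E[R^s]^m .
$$
Using $\binom nm\le n^m/m!$ and $m^{m-1}/m!\le e^{m-1}$, we get
$$
\frac2\delta\binom nm\left(\frac{\E[R^s]}{\ell^s}\right)^m\le\frac{(\delta/18)^{m-1}}{9\,m!}\le\frac{(m/9)^{m-1}}{9\,m!}\le1 .
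$$
Theorem \ref{th:1}, with $m$ in place of $k$ and $x=\infty$, yields $\|Q\|_p\le7p\ell+5p\ell$.

(ii) Take $n=k$ and Poisson arrivals with rate $\lambda=k-\beta\in(0,1)$. Let $V$ be Pareto with mean $1$ and tail index $\alpha\in(r,1+p/k)$. Then $\E[V^r]<\infty$, and $\p(R>y)$ is of exact order $y^{1-\alpha}$.

For $0<y<t$, count the jobs that arrive by time $t-y$ and whose arrival time plus service time exceeds $t$. This count is Poisson, and its mean tends to $\lambda\p(R>y)$ as $t\to\infty$. All of these jobs are still present at time $t$. If there are at least $k$ of them, then no job arriving in $(t-y,t]$ has started service by time $t$. The number of such later arrivals is an independent Poisson variable with mean $\lambda y$. Letting $t\to\infty$, we find $c>0$ such that, for all large $y$,
$$
\p(Q\ge\lambda y/2)\ge c\,y^{-k(\alpha-1)}.
$$
Since $k(\alpha-1)<p$, we have $\E[Q^p]=\infty$.
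\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
We may assume $x<\infty$. Let $\eta=(1-\rho)/18$, and choose $\ell_0$ with $\E[R\wedge\ell_0]=\eta\ell_0$. The density of $R$ is at most $1$, which forces $\ell_0\ge1$ and then $\eta\ell_0\ge1/2$. Since $\E[R^a]=1$, the number $\ell=2\ell_0$ is an $\eta$-scale. Theorem \ref{th:1} with $k=1$, together with the trivial bound $Q\wedge x\le x$, gives
\begin{equation}\label{eq:up}
\|Q\wedge x\|_p\le14p\,(\ell_0\wedge x)+5p\left(\frac{2\,\E[(R\wedge x)^p;R>\ell]}{1-\rho}\right)^{1/p}.
\end{equation}

Let $W$ be the stationary waiting time in the M/GI/1 queue. By the Pollaczek--Khinchine formula, $W$ is the sum of $G$ independent copies of $R$, where $G$ is independent of them and $\p(G=i)=(1-\rho)\rho^i$ for $i\ge0$; see \citet{A03}. For $z\in[0,1]$, put
$$
f(z)=1-\E[(1-z)^G]=\frac{\rho z}{1-\rho+\rho z}.
$$
We have $(z\wedge1)/2\le1-e^{-z}\le z\wedge1$ for $z\ge0$. Therefore,
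$$
\frac{\E[W\wedge\ell_0]}{\ell_0}\ge1-\E[e^{-W/\ell_0}]=f\big(1-\E[e^{-R/\ell_0}]\big)\ge f(\eta/2)\ge\frac1{73}.
$$
By concavity and monotonicity in $x$, this implies $\ell_0\wedge x\le73\,\E[W\wedge x]$.

Next, $W$ is at least its largest summand, and $\p(R>\ell)\le1-\rho$. Hence, for all $y\ge0$,
$$
\p(W>y)\ge f\big(\p(R>\max\{y,\ell\})\big)\ge\frac{\p(R>\max\{y,\ell\})}{4(1-\rho)}.
$$
Thus $\E[(R\wedge x)^p;R>\ell]\le4(1-\rho)\E[(W\wedge x)^p]$, and \eqref{eq:up} yields $\|Q\wedge x\|_p\le1062\,p\,\|W\wedge x\|_p$.

By the distributional form of Little's law (\citet{HN71}), we may take $Q_1$ to be Poisson with mean $\rho W$, given $W$. For $x\ge1$,
$$
\E[Q_1\wedge x\mid W]\ge x\big(1-\exp(-\rho W(1-e^{-1/x}))\big)\ge(W\wedge x)/8 .
$$
Jensen's inequality gives $\|W\wedge x\|_p\le8\|Q_1\wedge x\|_p$, and $8\times1062<10^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
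Apply Theorem \ref{th:2}(i) with $r=2$ and $k=\lceil\beta/2\rceil$, for which $\delta_*=\beta/2$. This gives $\|(1-\rho)Q\|_p\le216\,pv$ for $1\le p\le k$. Since $216e<600$, Markov's inequality with $p=t\wedge k$ proves the first claim.

For the second claim, we compare with a system with fewer servers, as in \citet{LG25}. Put $t=\beta^2/(4800\,vn)$. There is nothing to prove if $t<1$. If $t\ge1$, then $\beta\ge2$. Remove $\lfloor\beta/2\rfloor\ge\beta/4$ servers, and mark the quantities of the new system with a tilde. Then $\tilde\beta\ge\beta/2$ and $1-\tilde\rho\ge\beta/(2n)$.

Removing servers cannot make any job start earlier, so $L\st\tilde L$. Since $t\le\beta/4\le\lceil\tilde\beta/2\rceil$, the first claim gives
$$
\p(L\ge n)\le\p(\tilde Q\ge\beta/4)\le\p\big((1-\tilde\rho)\tilde Q\ge600\,vt\big)\le e^{-t}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
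Take $\eta=(1-\rho)/2$ and $\lambda'=\lambda/(1-\eta)$, so that $1-\rho'\ge(1-\rho)/2$. Put $\theta=(1-\rho)/(10b)$. Lorden's inequality gives $U(y)\le y+2\E[R]$. By Jensen's inequality and the assumption on $R$,
$$
\kappa:=\E[e^{\theta U(R)}]\le8^{(1-\rho)/10}\le1+(1-\rho)/4 .
$$
In particular, $1-\rho'\kappa\ge(1-\rho')/2$.

For $K\ge1$, let $g(s)=e^{\theta s}\wedge K$. Then $g((s-z)_+)\ge g(s)e^{-\theta z}$ for $s,z\ge0$. Lemma \ref{lem:server}(ii) and Jensen's inequality give
$$
\E[g(S)\mid R_1=y]\le e^{\theta U(y)}\,\E[g(S^0)].
$$
Integrating over $y$ and using Lemma \ref{lem:server}(i), we obtain
$$
\E[g(S)]\le\kappa\big(1-\rho'+\rho'\E[g(S)]\big).
$$
Hence $\E[g(S)]\le2\kappa\le5/2$. Letting $K\to\infty$ shows that $\p(S\ge t/\theta)\le(5/2)e^{-t}$.

Lemma \ref{lem:arr} applies with $\ell=\E[X^2]/(1-\rho)$, and then $1/u\le2\E[X^2]/(1-\rho)$. It gives $\p(D\ge t/u)\le e^{-t}$. Lemma \ref{lem:dom} and a union bound complete the proof.
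\end{proof}

\end{document}
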